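\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Odd zeta values and powers of $\pi$]{Odd zeta values and powers of $\pi$ without~saddle~points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J72, 11M06, 33C20}
\keywords{Irrationality; zeta value; $\pi$; well-poised hypergeometric series}

\begin{abstract}
We give a short real-variable proof of the partial irrationality theorem of Krattenthaler and Zudilin
for odd zeta values shifted by real multiples of powers of~$\pi$.
Two elementary inequalities replace the asymptotic analysis,
and the second collection in the theorem shrinks from $21$ to $19$ numbers.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

What does it take to show that real numbers $\gamma_1,\dots,\gamma_M$ are not all rational?
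It suffices to find non-zero elements of $\mathbb Z+\mathbb Z\gamma_1+\dots+\mathbb Z\gamma_M$ that tend to~$0$,
because a common denominator $q$ of the $\gamma_m$ would confine this group to $q^{-1}\mathbb Z$.
Hypergeometric series are the usual source of such linear forms. When the terms of the series change sign,
the non-vanishing is commonly deduced from exact asymptotics, and these can be the hardest part of the proof.
In this note we obtain the following result without them.

\begin{theorem}
\label{th-zeta}
Let $\lambda$ be a real number and, with $B_{2m}$ the Bernoulli numbers, put
\begin{align*}
\xi_m&=\zeta(2m+1)-\lambda\,\frac{2^{2m}(2^{2m+2}-1)|B_{2m+2}|}{(2^{2m+1}-1)(m+1)(2m)!}\,\pi^{2m+1},
\\
\eta_m&=\zeta(2m+1)-\lambda\,\frac{2^{2m}(2^{2m}-1)|B_{2m}|}{(2^{2m+1}-1)m(2m)!}\,\pi^{2m+1}.
\end{align*}
Then at least one of $\xi_1,\dots,\xi_{19}$ is irrational, and so is at least one of $\eta_1,\dots,\eta_{19}$.
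\end{theorem}

With $\eta_1,\dots,\eta_{21}$ as the second collection, this is due to Krattenthaler and Zudilin \cite[Theorem~1]{KZ19}.
Earlier results of this kind, with other coefficients and longer ranges, were obtained by
T.~and Kh.~Hessami Pilehrood \cite{HP06}; see also Fischler \cite{Fi17} for real linear combinations of odd zeta values.
Lai's recent theorem that $1$, $\zeta(3)$, $\zeta(4)$ are linearly independent over $\mathbb Q$ \cite{La26}
gives the irrationality of $\xi_1$ for $\lambda\in\pi\mathbb Q$, but it does not cover a general real~$\lambda$.

The proof in \cite{KZ19}, the only one known to us, combines the sum $r_n$ of a rational function over half-integers
with the corresponding sum $r_n'$ for its derivative. The exponential rates of both sums are taken from the
saddle-point analysis of \cite{Zu02}. They are expressed through zeroes of polynomials of degrees $41$ and $43$
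and are then compared numerically; for the first collection their logarithms are $-40.54232\ldots$ and $-40.54234\ldots$\,.

We determine neither rate. The main new step is Lemma~\ref{lem4}, where summing a Taylor inequality gives
$r_n'=O(r_n/n)$. After that, an upper bound for the positive series $r_n$ is all one needs,
and we give the rational function enough zeroes for a crude termwise estimate to suffice (Lemma~\ref{lem3}).
One formula serves both collections, and the numerical input is $3^{12}>2^{19}$ and $\log2>0.69$.

The framework is inherited. The pairing of a function having double zeroes at half-integers with its derivative,
and the observation that one of the two sums has no rational term, come from \cite{KZ19};
the latter is visible below as the factor $1-\varepsilon$ in~\eqref{eq:sum}.
The use of well-poised symmetry, the freedom in the number of zeroes, and the factorisation behind Lemma~\ref{lem1}
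follow Ball and Rivoal \cite{BR01}, and the poles are centred as in \cite{Zu02}.
Summation over half-integers from the centre of symmetry is taken from Zudilin \cite{Zu18},
who also avoids saddle points, in a setting where both series have positive terms.

Besides calculus, we use two facts without proof: Euler's formula
\begin{equation}
\zeta(2m)=\frac{2^{2m-1}|B_{2m}|}{(2m)!}\,\pi^{2m}\quad\text{for}\; m=1,2,\dotsc,
\label{eq:Euler}
\end{equation}
and the prime number theorem in the form
\begin{equation}
d_N=\operatorname{lcm}(1,2,\dots,N)=e^{N+o(N)}\quad\text{as}\; N\to\infty.
\label{eq:PNT}
\end{equation}
The linear forms are built in Section~\ref{s2} and estimated in Section~\ref{s3};
Theorem~\ref{th-zeta} is deduced in Section~\ref{s4}.

\section{Linear forms}
\label{s2}

Throughout, $s\in\{38,39\}$, $n$ is a positive integer, $\delta=d_{2n}$, and $T=\{\frac12,\frac32,\frac52,\dots\}$.
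Consider the rational function
$$
R(t)=4^{20n}(2n)!^{s-10}\,\frac{\prod_{k=-5n}^{5n-1}(t-k-\frac12)^2}{\prod_{k=-n}^n(t-k)^s}
=\sum_{i=1}^s\sum_{k=-n}^n\frac{a_{i,k}}{(t-k)^i},
$$
which satisfies $R(-t)=(-1)^sR(t)$ and is $O(t^{-2})$ at infinity, and set
$$
r_n=\sum_{t\in T}R(t)
\quad\text{and}\quad
r_n'=-\sum_{t\in T}R'(t).
$$
In terms of the polynomials
$$
P(t)=\prod_{k=-n}^{n-1}(t-k-\tfrac12)=(2n)!\binom{t+n-\frac12}{2n}
\quad\text{and}\quad
D(t)=\prod_{k=-n}^n(t-k),
$$
the function splits into $s$ factors with simple poles:
\begin{equation}
R(t)=\biggl(\frac{(2n)!}{D(t)}\biggr)^{s-10}\prod_{\ell=-2}^2\biggl(\frac{4^{2n}P(t+2\ell n)}{D(t)}\biggr)^2.
\label{eq:prod}
\end{equation}
This controls the denominators of its partial fractions.

\begin{lemma}
\label{lem1}
All the numbers $\delta^{s-i}a_{i,k}$ are integers.
\end{lemma}

\begin{proof}
Since $(1+4z)^{-1/2}=\sum_{j\ge0}\binom{2j}j(-z)^j$, we have $(1+4z)^{c-1/2}\in\mathbb Z[[z]]$,
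and hence $4^{2n}\binom{c-1/2}{2n}\in\mathbb Z$, for every $c\in\mathbb Z$.
Thus each of the $s$ factors in \eqref{eq:prod} has the form $Q(t)/D(t)$, where $\deg Q\le2n$ and
$Q(\mathbb Z)\subseteq(2n)!\,\mathbb Z$. As $D'(j)=\pm(n+j)!\,(n-j)!$ divides $(2n)!$ for $j=-n,\dots,n$, we get
$Q(t)/D(t)=\sum_{j=-n}^nc_j/(t-j)$ with $c_j\in\mathbb Z$.

Fix $k$ and substitute $t=k+\delta z$. The numbers $e_j=\delta/(k-j)$, $j\ne k$, are integers, so that
$$
(t-k)\,\frac{Q(t)}{D(t)}=c_k+\sum_{j\ne k}\frac{c_je_jz}{1+e_jz}\in\mathbb Z[[z]].
$$
The product of these $s$ series is $(t-k)^sR(t)$, and its coefficient of $z^{s-i}$ is $\delta^{s-i}a_{i,k}$.
\end{proof}

Summing the partial fractions over $T$ brings in the quantities
$$
Z(i)=\sum_{t\in T}\frac1{t^i}=(2^i-1)\zeta(i)\quad\text{for}\; i=2,3,\dotsc.
$$

\begin{lemma}
\label{lem2}
There are integers $A_0,\dots,A_{19}$, depending on $n$ and $s$, such that for $s=39$
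$$
\delta^{39}r_n=A_0+\sum_{m=1}^{19}A_mZ(2m+1),
\qquad
\delta^{39}r_n'=\sum_{m=1}^{19}(2m+1)A_mZ(2m+2),
$$
and for $s=38$
$$
\delta^{39}r_n=\sum_{m=1}^{19}A_mZ(2m),
\qquad
\delta^{39}r_n'=A_0+\sum_{m=1}^{19}2mA_mZ(2m+1).
$$
\end{lemma}

\begin{proof}
Let $F(t)=\sum_{i,k}b_{i,k}(t-k)^{-i}$ be either $R(t)$ or $-R'(t)$, and define $\varepsilon=\pm1$ by $F(-t)=\varepsilon F(t)$.
Uniqueness of partial fractions gives $b_{i,-k}=\varepsilon(-1)^ib_{i,k}$.
Therefore $b_i=\sum_kb_{i,k}$ vanishes unless $(-1)^i=\varepsilon$; also $b_1=\lim_{t\to\infty}tF(t)=0$.
For $1\le k\le n$ put $H_{i,k}=\sum_{\ell=1}^k(\ell-\frac12)^{-i}$. Then $\delta^iH_{i,k}\in\mathbb Z$ and, by telescoping,
$$
\sum_{t\in T}\bigl((t-k)^{-i}-t^{-i}\bigr)=(-1)^iH_{i,k},
\qquad
\sum_{t\in T}\bigl((t+k)^{-i}-t^{-i}\bigr)=-H_{i,k}.
$$
Pairing the poles $k$ and $-k$, we obtain
\begin{equation}
\sum_{t\in T}F(t)=\sum_{i\ge2}b_iZ(i)+(1-\varepsilon)\sum_{i\ge1}\sum_{k=1}^n(-1)^ib_{i,k}H_{i,k}.
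\label{eq:sum}
\end{equation}

For $F=R$ we have $b_i=a_i:=\sum_ka_{i,k}$, which is zero unless $i\ge2$ and $i\equiv s\pmod2$.
For $F=-R'$ we have $b_{i+1,k}=ia_{i,k}$ and $b_{i+1}=ia_i$.
For $m\ge1$ we accordingly take $A_m=\delta^{39}a_{2m+1}$ if $s=39$, and $A_m=\delta^{39}a_{2m}$ if $s=38$;
these are integers by Lemma~\ref{lem1}.
The last term of \eqref{eq:sum} vanishes when $F$ is even.
When $F$ is odd, either $F=R$ and $s=39$, or $F=-R'$ and $s=38$.
In both cases $\delta^{39-i}b_{i,k}\in\mathbb Z$ by Lemma~\ref{lem1}, so $\delta^{39}$ times that term is an integer~$A_0$.
\end{proof}

\section{Two inequalities}
\label{s3}

Both $R$ and $R'$ vanish at the points of $T$ below $5n$, and $R(t)>0$ for $t>5n$. In particular, $r_n>0$.
An upper bound can be read off from~\eqref{eq:prod}.

\begin{lemma}
\label{lem3}
We have $r_n\le(6n+1)^{28}\,2^{-114n}$. Consequently, $d_{2n}^{39}r_n\to0$ as $n\to\infty$.
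\end{lemma}

\begin{proof}
Let $t\ge5n+\frac12$, so that all linear factors in \eqref{eq:prod} are positive. Comparing them one by one, we see that
$$
P(t+h)P(t-h)\le P(t)^2 \;\;\text{for}\; h=2n,\,4n,
\qquad
D(t)\ge(t-n)P(t),
$$
and $P(t)\ge P(5n+\frac12)=(2n)!\binom{6n}{2n}$. Hence
$$
R(t)\le\frac{4^{20n}}{(t-n)^s}\biggl(\frac{(2n)!}{P(t)}\biggr)^{s-10}
\le\frac{4^{20n}}{(t-n)^2}\binom{6n}{2n}^{-28}.
$$
The sum of $(t-n)^{-2}$ over $t\in T$, $t>5n$, is less than~$1$.
Moreover, $\binom{6n}{2n}2^{4n}$ is the largest of the $6n+1$ terms in the expansion of $(1+2)^{6n}$,
so it is at least $3^{6n}/(6n+1)$. It follows that
$$
r_n\le(6n+1)^{28}\biggl(4^{10}\Bigl(\frac4{27}\Bigr)^{28}\biggr)^{2n}
=(6n+1)^{28}\biggl(\frac{2^{76}}{3^{84}}\biggr)^{2n}.
$$
From $3^{12}=531441>524288=2^{19}$ we get $3^{84}>2^{133}$, which proves the first claim.
The second follows from \eqref{eq:PNT}, because $114\log2>78$.
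\end{proof}

We turn to $r_n'$. If the derivative $R'(t)$ were replaced by a forward or backward difference, its sum would telescope.
A lower bound for the second derivative of $\log R$ is enough to exploit this:
the forward difference bounds the sum from one side, and the backward difference from the other.

\begin{lemma}
\label{lem4}
For all sufficiently large $n$ we have $|r_n'|\le2^{s+2}r_n/n$.
\end{lemma}

\begin{proof}
Put $f(x)=R(x+5n-\frac12)$, so that $r_n=\sum_{j\ge1}f(j)$ and $r_n'=-\sum_{j\ge1}f'(j)$. Explicitly,
\begin{equation}
f(x)=4^{20n}(2n)!^{s-10}\,\frac{\prod_{\ell=0}^{10n-1}(x+\ell)^2}{\prod_{\ell=4n}^{6n}(x+\ell-\frac12)^s}.
\label{eq:f}
\end{equation}
Let $g(x)=\log f(x)$ for $x\ge1$. The denominator in \eqref{eq:f} contributes positively to $g''$, whence
$$
g''(x)\ge-2\sum_{\ell=0}^\infty\frac1{(x+\ell)^2}\ge-\frac2{x^2}-\frac2x\ge-\frac4x.
$$
Choose a sign, and suppose that $j$ and $j\pm1$ are positive integers. Every $x$ between them is at least $j/2$,
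so Taylor's formula gives $g(j\pm1)-g(j)\ge\pm g'(j)-4/j$. Since $e^y\ge1+y$, this implies
\begin{equation}
f(j\pm1)-f(j)\ge\pm f'(j)-\frac{4f(j)}j.
\label{eq:Taylor}
\end{equation}
For large $n$, inequality \eqref{eq:Taylor} also holds in the remaining case, $j=1$ with the lower sign.
Indeed, as $f(0)=0$, it then says that $g'(1)\ge-3$, whereas
$g'(1)\ge2\sum_{\ell=1}^{10n}1/\ell-s\to\infty$ by~\eqref{eq:f}.

Now sum \eqref{eq:Taylor} over $j\ge1$. The left-hand side telescopes to $-f(1)<0$ for the upper sign,
and to $f(0)=0$ for the lower one. Together, the two resulting inequalities give
$$
|r_n'|\le4\sum_{j=1}^\infty\frac{f(j)}j.
$$
Finally, by \eqref{eq:f},
$$
\frac{f(j+1)}{f(j)}=\biggl(\frac{j+10n}j\biggr)^2\biggl(\frac{j+4n-\frac12}{j+6n+\frac12}\biggr)^s\ge\frac nj\cdot2^{-s}.
$$
Thus $f(j)/j\le2^sf(j+1)/n$, and the last sum is at most $2^sr_n/n$.
\end{proof}

\section{Zeta values}
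\label{s4}

It remains to combine $r_n$ and $r_n'$.

\begin{proof}[Proof of Theorem~\textup{\ref{th-zeta}}]
By Euler's formula \eqref{eq:Euler},
\begin{align*}
(2^{2m+1}-1)\,\xi_m&=Z(2m+1)-\frac\lambda\pi\,(2m+1)Z(2m+2),
\\
2m(2^{2m+1}-1)\,\eta_m&=2mZ(2m+1)-4\pi\lambda\,Z(2m).
\end{align*}
Lemma~\ref{lem2} therefore shows that
\begin{alignat*}{2}
d_{2n}^{39}\Bigl(r_n-\frac\lambda\pi\,r_n'\Bigr)&\in\mathbb Z+\mathbb Z\xi_1+\dots+\mathbb Z\xi_{19}
&\quad&\text{for}\; s=39,
\\
d_{2n}^{39}(r_n'-4\pi\lambda\,r_n)&\in\mathbb Z+\mathbb Z\eta_1+\dots+\mathbb Z\eta_{19}
&\quad&\text{for}\; s=38.
\end{alignat*}
By Lemma~\ref{lem4}, the left-hand sides equal $(1+o(1))\,d_{2n}^{39}r_n$ and $(-4\pi\lambda+o(1))\,d_{2n}^{39}r_n$, respectively,
and by Lemma~\ref{lem3} both tend to~$0$.
Since $r_n>0$, the first is non-zero for large $n$, so $\xi_1,\dots,\xi_{19}$ are not all rational.
If $\lambda\ne0$, the second is also non-zero for large $n$, so $\eta_1,\dots,\eta_{19}$ are not all rational.
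If $\lambda=0$, then $\eta_m=\xi_m$, and the second assertion is the same as the first.
\end{proof}

We have chosen the parameters for ease of checking and have not tried to minimise the number~$19$.
The proof of Lemma~\ref{lem4} works unchanged for any fixed $s\ge10$,
so shorter collections would require only better denominators or a better upper bound for~$r_n$.

\end{document}
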